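\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nm}{\mathbb{N}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Rfam}{\mathfrak{R}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Joint family-wise error rate control\\ via nested crossing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Blanchard, Neuvial and Roquain that calibrating a threshold template by randomization controls the joint family-wise error rate (JER) under unknown dependence. The proof uses a single random set of resampling indices. This set contains at most a fraction $\alpha$ of the indices, it treats all of them alike, and it contains the index of the observed data whenever an error is made. The oracle, single-step and step-down guarantees follow together. We also show that the assumption of a deterministic template cannot be dropped: with the data-dependent balanced template, the JER can be arbitrarily close to one, even for independent Gaussian observations.
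\end{abstract}

\section{Introduction}

When thousands of hypotheses are tested, the set that is finally reported is often chosen after looking at the data. A bound on its number of false positives can then be trusted if it holds for all sets at once. Such \emph{post hoc} bounds were developed by \citet{GW2006} and \citet{GS2011}. Following the work of \citet{Mein2006} on confidence envelopes, \citet{BNR2017}, henceforth BNR, derive them from the control of the joint family-wise error rate (JER) of a family of $p$-value thresholds.

The central result of BNR (Theorem~5.8 there) provides such thresholds when the dependence between the $p$-values is unknown. A one-parameter template is calibrated on $B$ randomly transformed copies of the data, and the calibration is refined by a step-down algorithm. Their proof inverts the template to obtain a pivotal statistic, bounds the rank of this statistic, and transfers the bound from an oracle calibration to the actual procedures. The shortest earlier route that we know of is that of \citet{HSG2019}. It also passes through an oracle, and it imports its probabilistic step from \citet{HG2018}.

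This note contains:
\begin{itemize}
\item a proof of the full theorem in two short steps, which uses no auxiliary result, no order statistics or tie-breaking, and no comparison with an oracle calibration;
\item a negative answer to a question left open by BNR, namely whether the theorem extends to their data-dependent balanced template.
\end{itemize}
The ingredients of the proof are classical, and the simplification lies in the steps that are removed. Section~\ref{sec:earlier} gives the comparison and the credits.

Section~\ref{sec:setting} describes the procedures, and Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:balanced} treats the balanced template, with the proof deferred to Appendix~\ref{app}. Section~\ref{sec:discussion} is a discussion.

\section{JER control: setting and assumptions}\label{sec:setting}

\subsection{Aim}

We observe $X\sim P$, $P\in\mathcal P$, and test $m$ hypotheses indexed by $\Nm=\{1,\dots,m\}$, using $p$-values $p_i(X)\in[0,1]$. Let $\cH_0=\cH_0(P)$ be the set of true nulls, and let $\alpha\in(0,1)$.

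\begin{definition}
A \emph{template} of size $K\le m$ is a family of non-decreasing, left-continuous functions $t_1,\dots,t_K$ on $[0,1]$ with $t_k(0)=0$. For $\lambda\in[0,1]$, the \emph{reference family} $\Rfam_\lambda$ consists of the sets
\[
R_k=\{i\in\Nm : p_i(X)<t_k(\lambda)\},\qquad 1\le k\le K .
\]
We say that $\Rfam_\lambda$ \emph{errs} if $|R_k\cap\cH_0|\ge k$ for some $k$. Its JER is the probability that it errs; here $\lambda$ may be random.
\end{definition}

If $\Rfam_\lambda$ does not err, splitting a set $R$ along $R_k$ gives
\[
|R\cap\cH_0|\le \min_{1\le k\le K}\big\{|R\setminus R_k|+k-1\big\}\qquad\text{for all }R\subset\Nm .
\]
A JER of at most $\alpha$ therefore yields a post hoc bound with confidence $1-\alpha$.

\subsection{Model assumption}

A finite group $\cG$ acts on the observation space. Writing $p_{\cH_0}(x)=(p_i(x))_{i\in\cH_0}$, we assume, as BNR do, that for all $P\in\mathcal P$ and $h\in\cG$,
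\begin{equation}\tag{Rand}\label{rand}
\big(p_{\cH_0}(g.X)\big)_{g\in\cG}\ \sim\ \big(p_{\cH_0}(gh.X)\big)_{g\in\cG}.
\end{equation}
Fix $B\ge2$. Let $g_1$ be the identity, and let $g_2,\dots,g_B$ be i.i.d.\ uniform on $\cG$ and independent of $X$. All probabilities include the draw of the $g_j$.

\subsection{Single-step and step-down $\lambda$-calibration}

For $\lambda\in[0,1]$ and $A\subset\Nm$, define the \emph{crossing set}
\[
C(\lambda,A)=\Big\{j\in\{1,\dots,B\} : \big|\{i\in A: p_i(g_j.X)<t_k(\lambda)\}\big|\ge k\ \text{ for some }k\le K\Big\}.
\]
Directly from the definition, $C(0,A)=\emptyset$, and
\begin{equation}\label{facts}
C(\lambda,A)\text{ grows with $\lambda$ and with $A$},\qquad
\Rfam_\lambda\text{ errs}\iff 1\in C(\lambda,\cH_0).
\end{equation}
Call a subset of $\{1,\dots,B\}$ \emph{small} if it has at most $\alpha B$ elements. The calibration is
\begin{equation}\label{calib}
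\lambda(\alpha,A)=\max\{\lambda\in[0,1] : C(\lambda,A)\text{ is small}\}.
\end{equation}
The maximum exists because, by left-continuity, $C(\lambda,A)$ is unchanged when $\lambda>0$ is decreased slightly.

The single-step procedure uses $\lambda(\alpha,\Nm)$. The step-down procedure starts from $A^{(0)}=\Nm$ and, in round $\ell\ge1$, computes
\[
\lambda_\ell=\lambda(\alpha,A^{(\ell-1)}),\qquad
A^{(\ell)}=\{i\in\Nm : p_i(X)\ge t_1(\lambda_\ell)\}.
\]
It stops when $A^{(\ell)}=A^{(\ell-1)}$, calls this set $\wh A$, and uses $\lambda(\alpha,\wh A)$, which is the last $\lambda_\ell$.

\begin{remark}\label{rem:same}
These are exactly the procedures of BNR. They set $t_k^{-1}(y)=\max\{u\in[0,1]:t_k(u)\le y\}$ and
\[
\Psi(x,A)=\min_{k\le K\wedge|A|}t_k^{-1}\big(p_{(k:A)}(x)\big),
\]
where $p_{(k:A)}$ is the $k$-th smallest $p$-value with index in $A$. Since $t_k^{-1}(y)<\lambda$ means $y<t_k(\lambda)$, we have $C(\lambda,A)=\{j:\Psi(g_j.X,A)<\lambda\}$. So \eqref{calib} is their formula, with the convention $\lambda(\alpha,\emptyset)=1$. This remark only translates notation and is not used in the proof.
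\end{remark}

\section{Validity of the calibration for unknown dependence}\label{sec:main}

\begin{theorem}[BNR, Theorem 5.8]\label{thm}
Assume \eqref{rand}, and let the template be deterministic. Then:
\begin{itemize}
\item[(i)] $\lambda(\alpha,A')\le\lambda(\alpha,A)$ whenever $A\subset A'$;
\item[(ii)] for every $P\in\mathcal P$, each of the families $\Rfam_{\lambda(\alpha,\cH_0)}$, $\Rfam_{\lambda(\alpha,\Nm)}$ and $\Rfam_{\lambda(\alpha,\wh A)}$ has JER at most $\alpha$.
\end{itemize}
\end{theorem}

Item (i) and the first case of (ii) are what BNR mean by saying that $\lambda(\cdot,\cdot)$ is a $\lambda$-calibration. Item (i) also shows that the algorithm stops: the update $A^{(\ell-1)}\mapsto A^{(\ell)}$ preserves inclusion and $A^{(1)}\subset A^{(0)}$, so the sets $A^{(\ell)}$ decrease.

\begin{proof}
Item (i) holds because enlarging $A$ tightens the constraint in \eqref{calib}. For (ii), the sets $C(\lambda,\cH_0)$, $\lambda\in[0,1]$, are nested and include $\emptyset$. Let $S$ be the largest of them that is small.\footnote{$S$ is measurable: by the sentence following \eqref{calib}, it is the union of the small sets $C(\lambda,\cH_0)$ with $\lambda$ rational.}

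\medskip
\noindent\emph{Step 1: any error puts $1$ in $S$.}
Suppose that $\Rfam_\lambda$ errs, where $\lambda=\lambda(\alpha,A)$ and $A\supset\cH_0$. By \eqref{facts},
\[
1\in C(\lambda,\cH_0)\subset C(\lambda,A).
\]
The last set is small, hence so is $C(\lambda,\cH_0)$, and $1\in S$. This covers $A=\cH_0$ and $A=\Nm$. It also covers the step-down procedure: take the first round $\ell$ for which $\Rfam_{\lambda_\ell}$ errs. A round that discards a true null errs with $k=1$, so $A^{(\ell-1)}\supset\cH_0$.

\medskip
\noindent\emph{Step 2: $\P(1\in S)\le\alpha$.}
The set $S$ is a function of the list $L=(p_{\cH_0}(g_j.X))_{1\le j\le B}$, and permuting the entries of $L$ permutes $S$ accordingly. Let $h$ be uniform on $\cG$ and independent of everything else. By \eqref{rand}, applied conditionally on $(h,g_2,\dots,g_B)$, the list $L$ has the law of $(p_{\cH_0}(g_jh.X))_{1\le j\le B}$. Now $(g_1h,\dots,g_Bh)$ is uniform on $\cG^B$ and independent of $X$, so this law is invariant under permutations of the entries. Hence $\P(j\in S)$ does not depend on $j$, and
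\[
\P(1\in S)=\frac{\E|S|}{B}\le\alpha. \qedhere
\]
\end{proof}

\section{Application: limits of the balanced template}\label{sec:balanced}

The \emph{balanced template} of BNR is computed from the transformed data:
\[
t_k(\lambda)=\min\Big\{x\in[0,1] : \big|\{j\le B: p_{(k:\Nm)}(g_j.X)\le x\}\big|\ge\lambda B\Big\}.
\]
It is then calibrated by \eqref{calib}, with the same $g_1,\dots,g_B$. BNR point out that their theorem does not cover this case, although the JER was controlled in their simulations.

For this template, Step~1 above is still valid. Step~2 is not, because $S$ now depends on the $p$-values of the false nulls. The next result shows that the conclusion itself fails.

Consider the Gaussian location model $X_{i,l}=\mu_i+\varepsilon_{i,l}$, $i\le m$, $l\le n$, with i.i.d.\ $\mathcal N(0,1)$ noise and null hypotheses ``$\mu_i=0$''. Use the two-sided $p$-values of the statistics $n^{-1/2}\sum_l X_{i,l}$, and let $\cG=\{-1,1\}^n$ act by $(s.X)_{i,l}=s_lX_{i,l}$. Then \eqref{rand} holds by symmetry of the noise.

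\begin{proposition}\label{prop}
Let $\alpha\in(0,1)$, $B\ge1/\alpha$ and $\delta>0$. There exist $K$, $m$, $n$ and $\mu$ in this model for which the single-step and step-down balanced families both have JER at least $1-\delta$.
\end{proposition}

The proof is in Appendix~\ref{app}. Strong signals make the observed data the most extreme copy for every $k$ at once. The calibration then counts one crossing only, while the null $p$-values get $K$ chances to cross. In the example $B$ is fixed and $K$, $m$, $n$ are large, so it does not contradict simulations in other regimes.

\section{Discussion}\label{sec:discussion}

\subsection{Relation to earlier proofs}\label{sec:earlier}

The argument of BNR consists of a pivotal representation of the JER (their Lemma~5.2), a rank bound (their Appendix~A), and two transfer results (their Propositions~5.4 and~5.5). The rank bound involves an exchangeability coupling, an auxiliary uniform index and a sorting permutation. We keep the coupling, which is the multiplication by $h$ in Step~2. It also appears in \citet{HG2018} and \citet{RBCT2023}. The pivotal statistic, the auxiliary index, the sorting and the separate transfer results are no longer needed.

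The closest work is \citet{HSG2019}; see Theorems~6 and~7 of the arXiv version. They already use a nested family of candidate envelopes and count the transformed data sets that cross them. They define an oracle envelope, prove its validity by averaging an identity quoted from \citet{HG2018}, compare it with the envelopes actually computed, and treat the iterations in a second theorem. In our proof the only property of the calibration used in (ii) is that $C(\lambda(\alpha,A),A)$ is small. Neither its maximality nor its monotonicity enters, and one inclusion handles all three procedures.

The gain over this second route is modest, and no new probabilistic principle is involved. The set $S$ equals $C(\lambda(\alpha,\cH_0),\cH_0)$, so the event we bound is the one bounded in the earlier proofs. What shortens the argument is to define $S$ by the property that is needed. Averaging over the indices goes back to \citet{Hoe1952}. Taking the largest small member of a chain is a set form of the usual rank inequality \citep[see][]{Har2012}. Looking at the first erroneous round is the standard step-down argument \citep{RW2005,GS2010}.

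\subsection{Other calibrations}

Step~1 applies to any $\lambda$ for which $C(\lambda,A)$ is small. In each round the user may therefore pick any such value, by any rule depending on the data, and may stop at any round.

The same reasoning gives the theorem of BNR for known dependence (Theorem~5.7 there). In that setting there is a vector $q(X)\in[0,1]^m$ with known law $\nu_m$ such that $q_i(X)\le p_i(X)$ almost surely for $i\in\cH_0$. Let $C(\lambda,A)$ be the set of $q\in[0,1]^m$ such that $|\{i\in A:q_i<t_k(\lambda)\}|\ge k$ for some $k\le K$, and let ``small'' mean of $\nu_m$-measure at most $\alpha$. The union $S$ of the nested small sets $C(\lambda,\cH_0)$ is small, by continuity from below. Step~1, with $q(X)$ in place of the index $1$, shows that any error forces $q(X)\in S$. This has probability $\nu_m(S)\le\alpha$.

\appendix
\section{Proof of Proposition~\ref{prop}}\label{app}

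Let $M_k=\min_{2\le j\le B}p_{(k:\Nm)}(g_j.X)$, and consider the events
\[
D=\{p_{(k:\Nm)}(X)<M_k\text{ for all }k\le K\},\qquad
E=\{p_{(k:\cH_0)}(X)<M_k\text{ for some }k\le K\}.
\]
The threshold $t_k(2/B)$ is the second smallest of the $B$ numbers $p_{(k:\Nm)}(g_j.X)$, so on $D$ it equals $M_k$. On $D$ we thus have $C(2/B,\Nm)=\{1\}$, which is small because $\alpha B\ge1$. Consequently $\lambda(\alpha,\wh A)\ge\lambda(\alpha,\Nm)\ge2/B$, and both families err on $D\cap E$. It remains to make $\P(D\cap E)$ close to one.

Take $m\ge2K$, $\mu_i=n^{-1/4}$ for $i\le K$, and $\mu_i=0$ for $i>K$. Write $g_j=(s_{j,l})_{l\le n}$, and first let $n\to\infty$. Given the signs, the vectors $(n^{-1/2}\sum_l s_{j,l}X_{i,l})_{j\le B}$, $i\le m$, are independent and Gaussian. Their covariance matrix $(n^{-1}\sum_l s_{j,l}s_{j',l})_{j,j'}$ tends to the identity in probability. Their means are $\mu_i n^{-1/2}\sum_l s_{j,l}$, which equal $n^{1/4}$ for $j=1$, $i\le K$, and tend to $0$ in probability otherwise.

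Hence the array $(p_i(g_j.X))_{i,j}$ converges in law to an array with zeros in the positions $j=1$, $i\le K$, and i.i.d.\ uniform entries elsewhere. The limit array satisfies $D$ almost surely. Since $D\cap E$ is an open condition on the array, the portmanteau theorem gives
\[
\liminf_{n\to\infty}\P(D\cap E)\ \ge\
\pi_{K,m}:=\P\Big(\exists k\le K: U^1_{(k)}<\min_{2\le j\le B}U^j_{(k)}\Big).
\]
Here the $U^j_{(k)}$ are the order statistics of $B$ independent uniform samples, of size $m-K$ for $j=1$ and of size $m$ for $j\ge2$.

Next let $m\to\infty$. The array $(mU^j_{(k)})_{j\le B,\,k\le K}$ converges in law to $(\Gamma_{j,k})$, where $\Gamma_{j,k}=\xi_{j,1}+\dots+\xi_{j,k}$ and the $\xi_{j,k}$ are i.i.d.\ standard exponential. Let $F_k=\{\Gamma_{1,k}<\min_{j\ge2}\Gamma_{j,k}\}$. By the portmanteau theorem again,
\[
\liminf_{m\to\infty}\pi_{K,m}\ \ge\ \P(F_1\cup\dots\cup F_K).
\]

By symmetry $\P(F_k)=1/B$ for every $k$, so $F_k$ occurs infinitely often with probability at least $1/B$. That event is unchanged by finite permutations of the i.i.d.\ vectors $(\xi_{j,k})_{j\le B}$, $k\ge1$. By the zero--one law of \citet{HS1955}, any such event has probability $0$ or $1$, so this one has probability $1$. Therefore $\P(F_1\cup\dots\cup F_K)\to1$ as $K\to\infty$. Choosing $K$, then $m$, then $n$ large enough gives $\P(D\cap E)\ge1-\delta$. \qed

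\end{document}
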